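\documentclass[aps,prl,reprint]{revtex4-1}

\usepackage[colorlinks,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,mathrsfs,braket}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\lind}{\mathscr{L}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum coherence hinders information erasure beyond the slow-driving limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Erasing a quantum memory with a non-commuting drive creates coherence between its energy levels. To first order in the driving speed, this coherence is known to raise every cumulant of the dissipation. Here we replace that perturbative statement with an exact inequality between probability distributions. We compare a protocol with the classical one that has the same spectrum and transition rates, and prove that the coherent protocol is at least as costly for every increasing convex function of the dissipation. This holds for any non-degenerate finite-dimensional system with a thermalising detailed-balance generator, once the duration exceeds a finite threshold. For a qubit whose gap opens monotonically, and for any system that relaxes at a single rate, it holds at all speeds, and coherence cannot lower the erasure error either. Counterexamples show that the threshold cannot be removed in general, and that the ordering of cumulants does not survive fast driving.
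\end{abstract}

\maketitle

Resetting a $d$-state memory in contact with a bath at temperature $T$ releases at least $k_BT\ln d$ of heat on average~\cite{Landauer}. Experiments have approached this limit with slow protocols~\cite{Berut,Jun}, but a useful memory must be reset quickly, at an additional cost~\cite{Proesmans}. In a small device that cost varies from run to run. The rare runs that release the most heat can then matter more than the average.

For a quantum memory, the drive may also create coherence in the energy eigenbasis. Miller, Guarnieri, Mitchison and Goold~\cite{Miller} showed that, to first order in the inverse duration $1/\tau$, this coherence adds a non-negative term to every cumulant of the excess heat. Related results are known for the work statistics of slow processes~\cite{Scandi,MillerJoint} and of weak perturbations~\cite{Guarnieri}. All of them rest on an expansion around equilibrium. At arbitrary speed, Van Vu and Saito bounded the \emph{mean} heat from below by the Landauer cost plus a coherence term~\cite{VuSaito} (see also Ref.~\cite{VuSaitoPRX}). Their bound does not address fluctuations, and its reference point is the quasi-static cost rather than a classical protocol of equal duration. More recent work has optimised the first two work cumulants numerically~\cite{Kurokawa}, or treated coherent initial ensembles under a commuting drive~\cite{Nayak}. Exact comparisons are available for \emph{isolated} systems, where transitionless driving minimises the mean work~\cite{Allahverdyan} and the variance of the exponentiated work~\cite{XiaoGong}. For open systems far from equilibrium even the sign of the effect is in question, since coherence can improve thermal machines in that regime~\cite{Menczel}.

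Here we prove an exact comparison between the full dissipation statistics of a coherent protocol and those of its classical counterpart. A single inequality orders the mean, all positive exponential moments and the expected overshoot of every threshold. In the general setting of Ref.~\cite{Miller} it holds, with no remainder term, for all durations above a finite value, and the proof recovers the cumulant inequalities of that work as a limit. For qubit erasure it holds however fast the drive is.

{\bf Driven memory.} We set $\hbar=1$ and $\beta=1/k_BT$. The memory has dimension $d$ and Hamiltonian $H_t=U_tE(t)U_t^\dagger$ for $t\in[0,\tau]$, where $E=\sum_nE_n\ket{n}\bra{n}$ and $E_0\le\dots\le E_{d-1}$. As in Refs.~\cite{Miller,VuSaito}, it obeys an adiabatic Lindblad equation~\cite{Albash}. In the frame that follows the eigenbasis, this reads
\begin{align}\label{eq:ME}
\dot\rho_t=-i[E+K,\rho_t]+\sum_x\mathscr{D}[L_x]\rho_t,
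\end{align}
with $K=-iU_t^\dagger\dot U_t$ and $\mathscr{D}[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. We choose the phases of the eigenvectors so that $K$ has zero diagonal. Detailed balance pairs each of the finitely many jumps $x$ with a reverse jump $\bar x$, such that $\omega_{\bar x}=-\omega_x$ and
\begin{align}\label{eq:DB}
[E,L_x]=-\omega_xL_x,\qquad L_{\bar x}=e^{-\beta\omega_x/2}L_x^\dagger .
\end{align}
The quantities $E$, $K$, $L_x$ and $\omega_x$ are continuously differentiable in time, and $\pi_t\propto e^{-\beta E(t)}$ denotes the Gibbs state. Deriving Eq.~\eqref{eq:ME} microscopically requires a drive that is slow on the scale of the Bohr frequencies and the bath correlations. This still permits driving that outpaces relaxation. Our results are exact statements about Eq.~\eqref{eq:ME}.

Starting from a diagonal state, coherence is created only by $K$. We therefore define the \emph{classical counterpart} of a protocol, labelled ``cl'', by setting $K=0$. It has the same duration, spectrum and transition rates, but a fixed eigenbasis.

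{\bf Ordering of fluctuations.} Along a quantum-jump trajectory, the heat $q$ is the sum of the quanta $\omega_x$ given to the bath~\cite{Esposito,Horowitz}. Unless stated otherwise, $q$ refers to the erasure of the initial state $\id/d$. We also consider the dissipated work
\begin{align}\label{eq:w}
w=q+E_m(\tau)-E_n(0)-\Delta F,
\end{align}
for which the initial state is $\pi_0$. Here $n$ and $m$ are the outcomes of initial and final energy measurements, and $\Delta F$ is the change in equilibrium free energy. Under the ideal boundary conditions of Ref.~\cite{Miller}, $w$ equals the excess heat $q-k_BT\ln d$. We write $\xi$ for either variable, and $M(u)=\av{e^{u\xi}}$ for its generating function.

Both variables satisfy an integral fluctuation theorem, $\av{e^{-\beta\xi}}=1$, for any $K$. Coherence therefore cannot raise every tail probability $\Pr(\xi>a)$, since this would lower $\av{e^{-\beta\xi}}$. It can, however, spread $e^{-\beta\xi}$ about its fixed mean. We write $\xi\succeq\xi'$ if
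\begin{align}\label{eq:order}
\av{\varphi(e^{-\beta\xi})}\ge\av{\varphi(e^{-\beta\xi'})}\quad\text{for all convex }\varphi .
\end{align}
This is the standard convex order~\cite{Shaked}, applied to $e^{-\beta\xi}$. Since $e^{-\beta w}$ is the likelihood ratio of backward and forward trajectories, it is also Blackwell's order~\cite{Blackwell} for the task of telling the two apart.

A smooth cost function $f(\xi)$ has the form used in Eq.~\eqref{eq:order} precisely when $f''+\beta f'\ge0$. Every increasing convex $f$, smooth or not, has this form. In particular, $\xi\succeq\xi'$ orders the means, the values of $M(u)$ for $u>0$, and the expected overshoots
\begin{align}\label{eq:stoploss}
\av{(\xi-a)_+}\ge\av{(\xi'-a)_+}\quad\text{for every }a,
\end{align}
where $y_+=\max(y,0)$. The class of cost functions is invariant under translations, so the order is preserved when independent variables are added. It thus passes from one memory to a register of independent memories.

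{\bf Coherence at finite speed.} Our main result is the inequality
\begin{align}\label{eq:main}
w\succeq w^{\cl},
\end{align}
which holds exactly in each of the following cases.

(i) \emph{A qubit, at any speed.} The gap $\varepsilon_t$ is non-decreasing. The duration, the rotation $K$, the relaxation rate and any pure dephasing are arbitrary (Appendix~\ref{app:qubit}).

(ii) \emph{Single-rate relaxation, at any speed.} The jump operators are $\sqrt{\Gamma_t\bra{m}\pi_t\ket{m}}\,\ket{m}\bra{n}$ for all $m$ and $n$, giving the dissipator $\Gamma_t(\pi_t-\rho)$, with optional pure dephasing. The dimension, the duration, $E(t)$ and $K(t)$ are arbitrary (Appendix~\ref{app:reset}). This covers every qubit whose coherence and relaxation times satisfy $T_2\le T_1$, whatever its gap does.

(iii) \emph{Any generator, above a finite duration.} The operators $H$ and $L_x$ follow a fixed path in $s=t/\tau\in[0,1]$. At each $s$ the spectrum is non-degenerate, and only multiples of $\id$ commute with all the $L_x$. Then there is a finite $\tau_*$, depending on the path but not on $\varphi$, such that Eq.~\eqref{eq:main} holds for every $\tau\ge\tau_*$ (Appendices~\ref{app:slow} and~\ref{app:general}).

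In cases (i) and (ii) we also obtain, for the initial state $\id/d$,
\begin{align}\label{eq:heat}
q\succeq q^{\cl},\qquad \bra{0}\rho_\tau\ket{0}\le\bra{0}\rho_\tau^{\cl}\ket{0}.
\end{align}
The extra heat therefore buys no extra reliability. In case (iii) the ordering extends to the total heat if the memory equilibrates at fixed Hamiltonian before and after the drive. The total heat then equals $w$ plus an independent variable whose distribution does not depend on $K$.

To connect with slow driving, we show in Appendix~\ref{app:slow} that in case (iii) the generating function of $w$ obeys
\begin{align}\label{eq:poisson}
\ln\frac{M(u)}{M^{\cl}(u)}={}&\frac1\tau\int_0^1\!ds\sum_{\Delta>0}\lambda_\Delta\Big[e^{u\Delta}-1\nonumber\\
&+e^{-\beta\Delta}\big(e^{-u\Delta}-1\big)\Big]+\cO(\tau^{-2}).
\end{align}
The sum runs over the instantaneous Bohr frequencies. The weights $\lambda_\Delta(s)$ are non-negative, and positive whenever $K$ connects two levels separated by $\Delta$. The leading term describes Poissonian kicks of size $\pm\Delta$, in line with the discrete features found in Ref.~\cite{Scandi}. It adds $\tau^{-1}\int ds\sum_\Delta\lambda_\Delta\Delta^j[1+(-1)^je^{-\beta\Delta}]\ge0$ to the $j$th cumulant. This is the result of Ref.~\cite{Miller}, now with a controlled remainder.

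Equation~\eqref{eq:poisson} alone does not imply Eq.~\eqref{eq:main}. Its leading term contributes nothing to the overshoot of a threshold above the largest Bohr frequency, so the tails need a separate argument. We show that $w^{\cl}$ is bounded, and that its probability of exceeding a fixed positive value decays faster than any power of $1/\tau$. For a non-commuting path, in contrast, $w$ exceeds \emph{any} fixed value with a probability that decays no faster than a power of $1/\tau$. The extreme events seen in the qubit simulations of Ref.~\cite{Miller} thus occur in every system covered by case (iii).

{\bf Example: fast qubit erasure.} Take $H_t=\frac12\varepsilon_t(\cos\theta_t\,\sigma_z+\sin\theta_t\,\sigma_x)$, so that $K=-\frac12\dot\theta_t\sigma_y$. Let $\Gamma_t=1/T_1$ be the sum of the emission and absorption rates. Without pure dephasing $T_2=2T_1$, so this model lies outside case (ii). Its heat statistics obey the exact identity
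\begin{align}\label{eq:identity}
M-M^{\cl}=\int_0^\tau\!dt\int_0^t\!dt'\,\Xi_t\,(e^{u\varepsilon_t}-1)\,p(t,t')\,\dot\delta_{t'} .
\end{align}
The factors describe three successive stages. First, $\delta_{t'}(u)$ is the polarisation of the classical bit, with each trajectory weighted by $e^{uq}$. Next, $p(t,t')$ is the probability that a qubit at \emph{zero temperature}, prepared in its ground state at $t'$ and subject to the same $K$ and $\Gamma$, is excited at time $t$. Finally, $\Xi_t(u)$ accounts for the heat released after $t$. When $\dot\varepsilon_t\ge0$, the integrand is $u(u+\beta)$ times the generating function of a positive measure. As shown in Appendix~\ref{app:criterion}, this implies $q\succeq q^{\cl}$.

The same construction quantifies the penalty. In terms of the coherence $C_t=2|\bra{0}\rho_t\ket{1}|$, we find in case (i) that
\begin{align}\label{eq:mean}
\beta\av{q}\ge\beta\av{q}^{\cl}+\frac12\int_0^\tau dt\,\Gamma_tC_t^2 .
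\end{align}
For a qubit without pure dephasing, the coherence bound of Ref.~\cite{VuSaito} reads $\beta\av{q}\ge\ln2-S(\rho_\tau)+(\int C_tdt)^2/(2\int\Gamma_t^{-1}dt)$, where $S$ is the von Neumann entropy. For a monotonic gap, Eq.~\eqref{eq:mean} improves both parts of it. The coherence term is at least as large by the Cauchy--Schwarz inequality, and $\beta\av{q}^{\cl}\ge\ln 2-S(\rho^{\cl}_\tau)\ge\ln2-S(\rho_\tau)$. Moreover, $\av{q}^{\cl}$ contains the entire classical finite-time cost. The two penalties therefore add, whereas the bounds of Ref.~\cite{VuSaito} combine only through their maximum.

{\bf Limits of the ordering.} Three examples show what cannot be strengthened. Their sudden steps are limits of smooth protocols, so the strict inequalities below persist after smoothing.

First, take a thermal qubit with constant gap $\varepsilon$ and populations $p_0>p_1$, and suddenly reverse its field. Then $w^{\cl}=0$, while $w=\pm\varepsilon$ with probabilities $p_0$ and $p_1$. The third cumulant is $-8\varepsilon^3p_0p_1(p_0-p_1)<0$, so the cumulant inequalities of Ref.~\cite{Miller} fail for fast driving even though Eq.~\eqref{eq:main} holds. For small $\varepsilon$, the same example gives $\av{f(a+w)}-f(a)=\frac12\varepsilon^2[f''(a)+\beta f'(a)]+o(\varepsilon^2)$. Hence no larger translation-invariant class of smooth cost functions can be ordered.

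Second, take a thermal qubit with gap $\varepsilon$ and polarisation $r=p_0-p_1$. Close the gap suddenly, rotate the eigenbasis by $\pi/2$ on the Bloch sphere, wait for a time $t$, and undo both steps. The mean work is $\frac12\varepsilon r(1-e^{-t/T_2})$, against $\frac12\varepsilon r(1-e^{-t/T_1})$ without the rotations. When $T_2>T_1$, coherence shelters the polarisation and lowers the cost. The use of rotations to slow relaxation is known from optimal control~\cite{Mukherjee}. Monotonicity therefore cannot be dropped from case (i).

Third, take a qutrit in the state $\id/3$ and suddenly open gaps $E_0<E_1<E_2$. Let the bath couple levels $0$ and $1$ much more strongly than any other pair. Level $1$ soon holds less population than level $2$, and a rotation that swaps them extracts work. Then $\av{w}<\av{w}^{\cl}$, although no gap ever decreases. The threshold $\tau_*$ therefore cannot be dropped from case (iii).

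Within cases (i) and (ii), these results simplify the design of erasure protocols. If the eigenbasis can be held fixed, doing so is optimal for the error and for all convex measures of heat risk at once, and only a classical control problem remains. Lower bounds on those measures for classical jump processes then apply to the quantum memory as well. We have not estimated $\tau_*$, nor classified all generators for which it vanishes. It would also be interesting to extend the comparison to strong coupling and to degenerate spectra, where coherence within an energy level can assist erasure~\cite{Liu}.

\newpage
\widetext
\appendix
\setcounter{secnumdepth}{2}

\section{A criterion for~\eqref{eq:order}}
\label{app:criterion}

In this appendix we express the order in terms of generating functions. A record with jumps $x_1,\dots,x_N$ at times $t_1<\dots<t_N$ has probability density $\Tr(\Omega\rho\,\Omega^\dagger)$, where $\Omega=V(\tau,t_N)L_{x_N}\cdots L_{x_1}V(t_1,0)$. The no-jump propagator $V$ is generated by $-i(E+K)-\frac12\sum_xL_x^\dagger L_x$. Weighting each record by $e^{uq}$ and summing gives the propagator $\Lambda_u(t,t')$ of the tilted generator~\cite{Esposito}
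\begin{align}\label{eq:tilted}
\lind_uX=-i[E+K,X]+\sum_x\Big(e^{u\omega_x}L_xXL_x^\dagger-\tfrac12\{L_x^\dagger L_x,X\}\Big).
\end{align}
It is entire in $u$, and completely positive for real $u$.

To treat heat, work and error together, let $A$ and $B$ be diagonal matrices with non-decreasing entries. Draw the initial level $n$ with probability proportional to $e^{-\beta A_n}$, measure the final level $m$, and put $\xi=q+B_m-A_n$. Then
\begin{align}\label{eq:M}
M(u)=\Tr\big(e^{uB}X_\tau\big),\qquad X_t=\Lambda_u(t,0)\,\frac{e^{-(u+\beta)A}}{\Tr e^{-\beta A}} .
\end{align}
The choice $A=E(0)$, $B=E(\tau)$ gives $w+\Delta F$, and $A=B=0$ gives $q$. For $A=0$ and $B=b(\id-\ket0\bra0)$, the mean of $\xi$ is $\av{q}+b(1-\bra0\rho_\tau\ket0)$. If these means are ordered for all $b>0$, the error inequality in Eq.~\eqref{eq:heat} follows by taking $b\to\infty$.

Equation~\eqref{eq:DB} implies $\lind_{-\beta}\id=0$. Hence $M(-\beta)=\Tr e^{-\beta B}/\Tr e^{-\beta A}$ does not depend on $K$. Since every state obeys $\rho\le\id$, we also have $\av{e^{-\beta q}}\le d$ for any initial state and any time interval. By Markov's inequality,
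\begin{align}\label{eq:lower}
\Pr\big(q\ge-k_BT\ln 2d\big)\ge\tfrac12 .
\end{align}

Now define the continuous function
\begin{align}\label{eq:h}
h(a)=\av{f_a(\xi)}-\av{f_a(\xi^{\cl})},\qquad f_a(\xi)=\big(1-e^{-\beta(\xi-a)}\big)_+ .
\end{align}
Two random variables $Y$ and $Y'$ with equal means are in convex order if and only if $\av{(y-Y)_+}\ge\av{(y-Y')_+}$ for all $y$~\cite{Shaked}. Taking $Y=e^{-\beta\xi}$, we see that $\xi\succeq\xi^{\cl}$ if and only if $h\ge0$.

Because $M(-\beta)=M^{\cl}(-\beta)$, we may replace $f_a(\xi)$ by $(e^{-\beta(\xi-a)}-1)_+$ in Eq.~\eqref{eq:h} without changing $h$. All exponential moments are finite, so the two forms show that $h$ decays faster than any exponential as $a\to\pm\infty$. For $\operatorname{Re}u>0$ one has $\int da\,e^{ua}f_a(\xi)=\beta e^{u\xi}/[u(u+\beta)]$. By analytic continuation,
\begin{align}\label{eq:laplace}
M(u)-M^{\cl}(u)=\frac{u(u+\beta)}{\beta}\int_{-\infty}^{\infty}da\,e^{ua}h(a)\qquad\text{for all }u\in\mathbb{C}.
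\end{align}

Let $\cP$ be the set of functions $\int e^{ua}\mu(da)$, where $\mu$ is a non-negative measure with all exponential moments finite. By uniqueness of the Laplace transform,
\begin{align}\label{eq:criterion}
M-M^{\cl}\in u(u+\beta)\,\cP\quad\Longrightarrow\quad\xi\succeq\xi^{\cl}.
\end{align}
The set $\cP$ is closed under products, and under convergent sums and integrals with non-negative weights. It contains every exponential $e^{ua}$. By the trajectory expansion it also contains $\Tr(Y\Lambda_u\rho)$ for fixed $Y,\rho\ge0$. Finally, writing a difference as the integral of a derivative gives
\begin{align}\label{eq:diff}
e^{ua}-e^{ub}\in u\,\cP,\qquad e^{(u+\beta)a}-e^{(u+\beta)b}\in(u+\beta)\,\cP\qquad(a\ge b).
\end{align}

\section{Proof of~\eqref{eq:main} for a qubit}
\label{app:qubit}

Here we prove case (i), together with Eqs.~\eqref{eq:identity} and~\eqref{eq:mean}. Write $P_n=\ket n\bra n$ and $z=e^{u\varepsilon_t}$. The emission rate is $\gamma_\downarrow$, the absorption rate is $\gamma_\uparrow=e^{-\beta\varepsilon_t}\gamma_\downarrow$, and $\Gamma=\gamma_\downarrow+\gamma_\uparrow$. Constant shifts of $\xi$ do not affect the order, so we set $A_0=B_0=0$. We assume $0\le A_1\le\varepsilon_0$ and $B_1\ge0$, which covers all three choices in Appendix~\ref{app:criterion}.

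\subsection{The classical counterpart}

For $K=0$ the solution is diagonal, $X^{\cl}_t=r_0P_0+r_1P_1$, with $r_0,r_1\in\cP$. Define
\begin{align}
\delta=r_0-r_1,\qquad N=r_1-e^{-(u+\beta)\varepsilon_t}r_0 .
\end{align}
Equation~\eqref{eq:tilted} gives $\dot r_0=\gamma_\downarrow zr_1-\gamma_\uparrow r_0=\gamma_\downarrow zN$ and $\dot r_1=\gamma_\uparrow r_0/z-\gamma_\downarrow r_1=-\gamma_\downarrow N$. Therefore
\begin{align}\label{eq:N}
\dot N=-\Gamma N+(u+\beta)\,\dot\varepsilon_t\,e^{-(u+\beta)\varepsilon_t}r_0,\qquad \dot\delta=\gamma_\downarrow(1+z)N .
\end{align}
Up to a positive constant, the initial values are $N_0=e^{-(u+\beta)A_1}-e^{-(u+\beta)\varepsilon_0}$ and $\delta_0=1-e^{-(u+\beta)A_1}$. Both lie in $(u+\beta)\cP$ by Eq.~\eqref{eq:diff}. We now integrate Eq.~\eqref{eq:N}, noting that $\Gamma$ is independent of $u$ and that $\dot\varepsilon_t\ge0$. This gives
\begin{align}\label{eq:deltapos}
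N_t,\ \dot\delta_t,\ \delta_0\in(u+\beta)\,\cP .
\end{align}
This is the only step that uses monotonicity.

\subsection{An auxiliary qubit at zero temperature}

Let $\mathscr{A}=-i[E+K,\cdot\,]+\Gamma\,\mathscr{D}[\ket0\bra1]$, supplemented by the same pure dephasing as $\lind_u$. This Lindblad generator does not depend on $u$, and it damps the off-diagonal elements at the same rate as $\lind_u$. Define $G_t$ by
\begin{align}\label{eq:G}
\dot G=\mathscr{A}G+\dot\delta\,P_0,\qquad G_0=\delta_0P_0 .
\end{align}
Then $\Tr G_t=\delta_t$. Let $p(t,t')\in[0,1]$ be the excited population at time $t$ when $P_0$ evolves under $\mathscr{A}$ from time $t'$. By Eq.~\eqref{eq:deltapos},
\begin{align}\label{eq:g}
g_t:=\bra1G_t\ket1=p(t,0)\,\delta_0+\int_0^tdt'\,p(t,t')\,\dot\delta_{t'}\ \in\ (u+\beta)\,\cP .
\end{align}

We use $\tilde X=r_1\id+G$ as a trial solution of the tilted equation. It has the correct initial value, and its diagonal entries are $r_0-g$ and $r_1+g$. In the residual $\lind_u\tilde X-\dot{\tilde X}$ the commutators cancel, because $r_1\id$ commutes with $E+K$. The damping of the off-diagonal elements cancels as well. The two remaining entries are
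\begin{align}
\bra0\lind_u\tilde X-\dot{\tilde X}\ket0&=\gamma_\downarrow z(r_1+g)-\gamma_\uparrow(r_0-g)-(\dot r_0+\Gamma g)=\gamma_\downarrow(z-1)\,g,\\
\bra1\lind_u\tilde X-\dot{\tilde X}\ket1&=\gamma_\uparrow z^{-1}(r_0-g)-\gamma_\downarrow(r_1+g)-(\dot r_1-\Gamma g)=\gamma_\uparrow z^{-1}(z-1)\,g .
\end{align}
Duhamel's formula gives $X_\tau-\tilde X_\tau=\int_0^\tau dt\,\Lambda_u(\tau,t)(\lind_u\tilde X_t-\dot{\tilde X}_t)$. Taking the trace against $e^{uB}$, we obtain
\begin{align}\label{eq:exact}
M-M^{\cl}=(e^{uB_1}-1)\,g_\tau+\int_0^\tau dt\,\Xi_t\,(e^{u\varepsilon_t}-1)\,g_t,\qquad
\Xi_t=\Tr\Big[e^{uB}\Lambda_u(\tau,t)\big(\gamma_\downarrow P_0+\gamma_\uparrow e^{-u\varepsilon_t}P_1\big)\Big].
\end{align}
For $A=B=0$ this is Eq.~\eqref{eq:identity}. We have $\Xi_t\in\cP$, while $e^{uB_1}-1$ and $e^{u\varepsilon_t}-1$ lie in $u\cP$. Together with Eq.~\eqref{eq:g}, this shows that $M-M^{\cl}\in u(u+\beta)\cP$. The criterion~\eqref{eq:criterion} then proves Eqs.~\eqref{eq:main} and~\eqref{eq:heat} in case (i).

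\subsection{The mean heat}

Set $A=B=0$, and evaluate $G$, $g$, $\delta$ and $N$ at $u=0$. Differentiating Eq.~\eqref{eq:exact} gives $\av{q}-\av{q}^{\cl}=\int_0^\tau dt\,\Gamma_t\varepsilon_tg_t$. At $u=0$ the residual vanishes, so $\rho_t=r_1\id+G_t$. Equations~\eqref{eq:deltapos} and~\eqref{eq:G} show that $G_t\ge0$. The inequality $N_t\ge0$ means that $\delta_t\le\tanh(\beta\varepsilon_t/2)\le\beta\varepsilon_t/2$. Hence
\begin{align}
\tfrac14C_t^2=|\bra0G_t\ket1|^2\le g_t(\delta_t-g_t)\le\tfrac12\beta\varepsilon_tg_t ,
\end{align}
which proves Eq.~\eqref{eq:mean}. Positivity of $G_\tau$ also shows that the smaller eigenvalue of $\rho_\tau$ is at least $r_1$, the smaller eigenvalue of $\rho_\tau^{\cl}$. Thus $S(\rho_\tau)\ge S(\rho^{\cl}_\tau)$, as used in the main text.

\section{Proof of~\eqref{eq:main} for single-rate relaxation}
\label{app:reset}

In case (ii) the tilted generator is
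\begin{align}\label{eq:reset}
\lind_uX=\mathscr{U}X-\Gamma_tX+\Gamma_t\,\frac{e^{-(u+\beta)E}}{\Tr e^{-\beta E}}\,\Tr\big(e^{uE}X\big).
\end{align}
Here $\mathscr{U}$ contains the commutator and the pure dephasing, so it generates unital channels. For a qubit, the last two terms give the usual tilted population dynamics and damp coherences at the rate $\Gamma_t=1/T_1$. Any qubit with $T_2\le T_1$ therefore has this form.

Expanding the propagator in the last term of Eq.~\eqref{eq:reset} gives
\begin{align}\label{eq:dyson}
M=e^{-\int_0^\tau\Gamma_tdt}\sum_{N=0}^\infty\int_{0<t_1<\dots<t_N<\tau}\ \prod_{j=1}^N\Gamma_{t_j}dt_j\ \prod_{j=0}^NM_j,\qquad
M_j=\sum_{m,n}e^{uA^{(j+1)}_m}\,T^{(j)}_{mn}\,\frac{e^{-(u+\beta)A^{(j)}_n}}{\Tr e^{-\beta A^{(j)}}} .
\end{align}
We have set $A^{(0)}=A$, $A^{(N+1)}=B$, and $A^{(j)}=E(t_j)$ otherwise. The number $T^{(j)}_{mn}$ is the probability of passing from $n$ to $m$ under $\mathscr{U}$ between $t_j$ and $t_{j+1}$, with $t_0=0$ and $t_{N+1}=\tau$. Each $T^{(j)}$ is doubly stochastic, and equals the identity matrix when $K=0$.

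We compare each factor with its classical value using the summation by parts that underlies the minimal work principle~\cite{Allahverdyan,XiaoGong}. Write $M_j=\sum_{m,n}\phi_mT_{mn}\chi_n$, where $\phi_m$ and $\chi_n$ are the two weights in Eq.~\eqref{eq:dyson}. The matrix $T_{mn}-\delta_{mn}$ has vanishing row and column sums, so
\begin{align}
M_j-M_j^{\cl}=\sum_{k,l=1}^{d-1}c_{kl}\,(\phi_k-\phi_{k-1})(\chi_{l-1}-\chi_l),\qquad c_{kl}=\sum_{m\ge k}\sum_{n<l}T_{mn}-(l-k)_+ .
\end{align}
The first $l$ columns of $T$ have total weight $l$, of which at most $k$ lies in the first $k$ rows. Hence $c_{kl}\ge0$. The entries of each $A^{(j)}$ are non-decreasing, so Eq.~\eqref{eq:diff} gives $\phi_k-\phi_{k-1}\in u\cP$ and $\chi_{l-1}-\chi_l\in(u+\beta)\cP$. Since $M_j$ and $M_j^{\cl}$ lie in $\cP$, it follows that
\begin{align}
\prod_jM_j-\prod_jM_j^{\cl}=\sum_j\Big(\prod_{i<j}M_i^{\cl}\Big)\big(M_j-M_j^{\cl}\big)\Big(\prod_{i>j}M_i\Big)\ \in\ u(u+\beta)\,\cP .
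\end{align}
The remaining weights in Eq.~\eqref{eq:dyson} are non-negative and independent of $K$. The criterion~\eqref{eq:criterion} then proves Eqs.~\eqref{eq:main} and~\eqref{eq:heat} in case (ii).

\section{Proof of~\eqref{eq:poisson}}
\label{app:slow}

We now adopt the assumptions of case (iii) and take $\xi=w$. Besides Eq.~\eqref{eq:poisson}, we derive a bound that is uniform in $\operatorname{Im}u$, which is needed in Appendix~\ref{app:general}. The estimates are of the kind used in adiabatic theory for contracting evolutions~\cite{Avron}.

Primes denote derivatives in $s=t/\tau$, and $K=k(s)/\tau$. Adding a time-dependent multiple of $\id$ to $E$ does not change $w$, so we impose $\Tr e^{-\beta E}=1$. Then $\Delta F=0$ and $\Tr(\pi E')=0$. We use the inner product $\av{Y,Z}=\Tr(Y^\dagger Z)$ and its norm, in which $\eta=\pi^{1/2}$ is a unit vector.

\subsection{Symmetrised dynamics}

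Put $v=u+\beta/2$ and $Z=Xe^{vE}$. Equations~\eqref{eq:DB}, \eqref{eq:tilted} and~\eqref{eq:M} give
\begin{align}\label{eq:Z}
Z'=\tau\cG Z+vZE'+\cK Z,\qquad Z(0)=\eta(0),\qquad M=\av{\eta(1),Z(1)} .
\end{align}
Here $\cG$ is $\lind_{-\beta/2}$ with $K=0$, and $\cK Z=-i(kZ-Ze^{-vE}ke^{vE})$. By Eq.~\eqref{eq:DB}, the dissipative part of $\cG$ is self-adjoint, $\cG\eta=\cG^\dagger\eta=0$, and
\begin{align}
-\operatorname{Re}\av{Z,\cG Z}=\frac12\sum_x\big\|L_xZ-e^{-\beta\omega_x/2}ZL_x\big\|^2 .
\end{align}
This vanishes only if $Z\eta^{-1}$ commutes with every $L_x$, that is, only if $Z\propto\eta$. By compactness of $[0,1]$ there is a $\gamma>0$ such that, for all $s$,
\begin{align}\label{eq:gap}
\operatorname{Re}\av{Z,\cG Z}\le-\gamma\|Z^\perp\|^2,\qquad Z^\perp=Z-\av{\eta,Z}\eta .
\end{align}
Consequently, if $Y(s)\perp\eta(s)$ and $Y'=\tau\cG Y+R$, then
\begin{align}\label{eq:gronwall}
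\|Y(s)\|\le e^{-\tau\gamma s}\|Y(0)\|+\frac{\sup\|R\|}{\tau\gamma}.
\end{align}
This estimate is unchanged if we add to the equation a term $iyYE'$ with real $y$, because that term preserves the norm.

\subsection{A uniform bound}

Split $Z=D+C$ into diagonal and off-diagonal parts. Since $E$ is non-degenerate and $\cG$ commutes with $[E,\cdot\,]$, the map $\cG$ preserves both subspaces. It is self-adjoint on the diagonal one. Since $k$ has zero diagonal, $\cK D$ is off-diagonal.

Let $\operatorname{Re}u$ range over a bounded set. Then $\cK$ is bounded uniformly in $\operatorname{Im}u$, and Eqs.~\eqref{eq:Z} and~\eqref{eq:gap} give $\|Z\|=\cO(1)$. Applying Eq.~\eqref{eq:gronwall} to $C$, which starts from zero, gives $\|C\|=\cO(1/\tau)$. Let $\Phi$ be the diagonal solution of the adjoint classical equation $-\Phi'=\tau\cG\Phi+\bar v\,\Phi E'$, with $\Phi(1)=\eta(1)$. It too has norm $\cO(1)$. We have $\av{\Phi,D}'=\av{\Phi,\cK C}$ and $\av{\Phi(0),\eta(0)}=M^{\cl}$. Therefore
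\begin{align}\label{eq:uniform}
M-M^{\cl}=\int_0^1ds\,\av{\Phi,\cK C}=\cO(1/\tau),\qquad\text{uniformly in }\operatorname{Im}u .
\end{align}

\subsection{The leading term}

Now let $u$ range over a compact subset of $\mathbb{C}$, and put $\alpha=\av{\eta,Z}$. Since $\cG^\dagger\eta=0$, we have $\alpha'=\cO(1)$ and $(Z^\perp)'=\tau\cG Z^\perp+\cO(1)$. Thus $Z^\perp=\cO(1/\tau)$ by Eq.~\eqref{eq:gronwall}, and
\begin{align}
\alpha'=\alpha\big[\av{\eta',\eta}+v\Tr(\pi E')+\av{\eta,\cK\eta}\big]+\cO(1/\tau).
\end{align}
All three terms in the bracket vanish, so $Z=\eta+\cO(1/\tau)$. The same argument gives $\Phi=\eta+\cO(1/\tau)$ and $M^{\cl}=1+\cO(1/\tau)$.

It follows that $C'=\tau\cG C+\cK\eta+\cO(1/\tau)$. By Eq.~\eqref{eq:gap}, $\cG$ is invertible on off-diagonal matrices, and $Y=(-\cG)^{-1}\cK\eta$ is continuously differentiable in $s$. Applying Eq.~\eqref{eq:gronwall} to $C-Y/\tau$ gives $C=Y/\tau+\cO(e^{-\tau\gamma s}/\tau+\tau^{-2})$. Hence
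\begin{align}\label{eq:Psi}
M-M^{\cl}=\frac{\Psi(u)}{\tau}+\cO(\tau^{-2}),\qquad\Psi(u)=\int_0^1ds\,\av{\eta,\cK(-\cG)^{-1}\cK\eta}.
\end{align}

To evaluate the integrand at fixed $s$, decompose $k=\sum_{\Delta\neq0}k_\Delta$ with $[E,k_\Delta]=\Delta k_\Delta$, and put $\zeta_\Delta=k_\Delta\eta$. Using $\eta k_\Delta=e^{-\beta\Delta/2}k_\Delta\eta$, we find
\begin{align}
\cK\eta=-i\sum_\Delta\big(1-e^{-(u+\beta)\Delta}\big)\zeta_\Delta,\qquad
\av{\eta,\cK Y}=-i\sum_\Delta\big(1-e^{u\Delta}\big)\av{\zeta_\Delta,Y}.
\end{align}
The eigenspaces of $[E,\cdot\,]$ are mutually orthogonal and preserved by $\cG$. The integrand is therefore $\sum_{\Delta\ne0}(e^{u\Delta}-1)(1-e^{-(u+\beta)\Delta})R_\Delta$, where $R_\Delta=\av{\zeta_\Delta,(-\cG)^{-1}\zeta_\Delta}$. From $\zeta_{-\Delta}=e^{-\beta\Delta/2}\zeta_\Delta^\dagger$ and $\cG(Z^\dagger)=(\cG Z)^\dagger$ we obtain $R_{-\Delta}=e^{-\beta\Delta}\bar R_\Delta$. Pairing the terms $\pm\Delta$ gives
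\begin{align}\label{eq:Psi2}
\Psi(u)=\int_0^1ds\sum_{\Delta>0}\lambda_\Delta\,(e^{u\Delta}-1)\big(1-e^{-(u+\beta)\Delta}\big),\qquad
\lambda_\Delta=2\operatorname{Re}R_\Delta\ge2\gamma\,\|\cG^{-1}\zeta_\Delta\|^2 ,
\end{align}
where the inequality is Eq.~\eqref{eq:gap}. Thus $\lambda_\Delta>0$ whenever $k_\Delta\neq0$. Expanding the product and using $M^{\cl}=1+\cO(1/\tau)$ proves Eq.~\eqref{eq:poisson}. The remainder is uniform on compact sets of complex $u$, so Cauchy's formula allows us to differentiate it to obtain the cumulants.

\section{Proof of~\eqref{eq:main} for general generators}
\label{app:general}

We keep the notation of Appendix~\ref{app:slow} and show that $h(a)\ge0$ for all $a$ once $\tau$ is large enough. If $k$ vanishes identically there is nothing to prove, so we assume that it does not. The symbols $c$ and $c'$ denote positive constants independent of $\tau$.

\subsection{Thresholds near zero}

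Invert Eq.~\eqref{eq:laplace} along the line $u=-\beta/2+iy$, on which $u(u+\beta)=-(y^2+\beta^2/4)$:
\begin{align}
\tau h(a)=-\frac{\beta}{2\pi}\int_{-\infty}^\infty dy\,e^{-ua}\,\frac{\tau\,[M(u)-M^{\cl}(u)]}{y^2+\beta^2/4}.
\end{align}
The numerator is uniformly bounded by Eq.~\eqref{eq:uniform}, and converges pointwise to $\Psi(u)$ by Eq.~\eqref{eq:Psi}. By dominated convergence, $\tau h$ converges uniformly on bounded intervals. Using Eq.~\eqref{eq:Psi2}, its limit is the continuous function
\begin{align}
h_\infty(a)=\int_0^1ds\sum_{\Delta>0}\lambda_\Delta\Big\{f_a(\Delta)-f_a(0)+e^{-\beta\Delta}\big[f_a(-\Delta)-f_a(0)\big]\Big\}.
\end{align}
At the origin, $h_\infty(0)=\int ds\sum_{\Delta>0}\lambda_\Delta(1-e^{-\beta\Delta})>0$. There is therefore an $a_0>0$, independent of $\tau$, such that $h>0$ on $[-a_0,a_0]$ for all large $\tau$.

\subsection{The classical tail}

Let $\ell>0$ be an upper bound on all the $|E_n'(s)|$. A classical trajectory always occupies a definite level $n(s)$, so $w^{\cl}=\int_0^1ds\,E'_{n(s)}(s)\le\ell$.

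We next use a spectral-gap form of the Chernoff bound, as in Ref.~\cite{Lezaud}. Since $\Tr(\pi E')=0$, we have $|\av{D,DE'}|\le2\ell\|D\|\|D^\perp\|$. For real $u$ and $k=0$, Eq.~\eqref{eq:Z} then gives
\begin{align}
\tfrac12\big(\|D\|^2\big)'\le-\tau\gamma\|D^\perp\|^2+2|v|\ell\,\|D\|\|D^\perp\|\le\frac{v^2\ell^2}{\tau\gamma}\|D\|^2 .
\end{align}
Thus $M^{\cl}(u)\le\exp[v^2\ell^2/(\tau\gamma)]$ for every real $u$. Choosing $u=\sqrt{\tau\gamma}/\ell$ in Markov's inequality yields
\begin{align}\label{eq:cltail}
\Pr(w^{\cl}>a_0)\le c\,e^{-c'\sqrt\tau}
\end{align}
for large $\tau$.

\subsection{The coherent tail}

We claim that for every fixed $W$ there is a finite $\sigma$ such that
\begin{align}\label{eq:qtail}
\Pr(w>W)\ge c\,\tau^{-\sigma}
\end{align}
for all large $\tau$. Since $w-q$ is bounded, it suffices to prove this for the heat. We do so by exhibiting a suitable set of trajectories.

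Call a product of jump operators a \emph{word}. By Eq.~\eqref{eq:DB} and non-degeneracy, a word sends each level to a multiple of a single level, lowering its energy by the total heat of the word. Any level can be reached from any other. Otherwise, the projector onto the reachable levels would commute with all the $L_x$, which are closed under adjoints up to constants.

Choose $s_0\in(0,1)$ and levels $m>n$ with $k_{mn}(s_0)\ne0$, and let $\Delta=E_m(s_0)-E_n(s_0)$. For each level $i$, concatenate three words that at $s_0$ take $i\to d-1$, then $d-1\to0$, and then $0\to n$. The middle word lowers the energy by the full width of the spectrum, so it annihilates every level except the highest. The concatenation is therefore
\begin{align}
J_i(s)=c_i(s)\ket n\bra i ,
\end{align}
with heat $E_i(s)-E_n(s)$. By continuity the three matrix elements stay non-zero near $s_0$. Hence this form holds, with $|c_i(s)|\ge c$, throughout a neighbourhood of $s_0$.

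The no-jump generator is diagonal apart from $k/\tau$. Consider an interval of fixed length $\vartheta$ that begins within a bounded time of $t_0=s_0\tau$. The Dyson series gives $\bra mV\ket n=\kappa(\vartheta)/\tau+\cO(\tau^{-2})$, where $\kappa(\vartheta)=-ik_{mn}(s_0)\vartheta+\cO(\vartheta^2)$ does not depend on $\tau$. Fix $\vartheta$ small enough that $\kappa(\vartheta)\neq0$.

Let $\tilde\rho$ be the unnormalised state at $t_0$, restricted to trajectories whose heat so far is at least $-k_BT\ln2d$. By Eq.~\eqref{eq:lower}, some level $i$ has $\bra i\tilde\rho\ket i\ge1/(2d)$. Fix an integer $\nu$. Starting at $t_0$, require the jumps of $J_i$, followed by $\nu$ repetitions of two steps: no jump for a time $\vartheta$, and then the jumps of $J_m$. Allot to each word an interval of length $\tau^{-\nu-1}$, in a fixed unit of time, during which no other jump occurs.

The operator describing such a short interval is the corresponding $J$ plus $\cO(\tau^{-\nu-1})$, uniformly in the jump times. The whole window is therefore described by
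\begin{align}
\Omega=\tau^{-\nu}\Big[c_i(s_0)\,\big(c_m(s_0)\kappa(\vartheta)\big)^\nu\ket n\bra i+\cO(1/\tau)\Big],
\qquad\text{so that}\qquad\Tr\big(\Omega\tilde\rho\,\Omega^\dagger\big)\ge c\,\tau^{-2\nu}.
\end{align}
The number of jumps in the window is bounded independently of $\tau$. The allowed jump times thus fill a volume of at least a constant times a fixed power of $1/\tau$.

Given any such record, Eq.~\eqref{eq:lower} shows that the remaining heat is at least $-k_BT\ln2d$ with probability at least $\frac12$. On all these trajectories, the total heat is at least $\nu\Delta+E_i(s_0)-E_n(s_0)-2k_BT\ln2d-\cO(1/\tau)$. Choosing $\nu$ large enough proves Eq.~\eqref{eq:qtail}.

\subsection{Completing the proof}

For $a\ge\ell$ we have $\av{f_a(w^{\cl})}=0$, and so $h(a)\ge0$. For $a_0\le a\le\ell$,
\begin{align}
h(a)\ge(1-e^{-1})\Pr(w>\ell+k_BT)-\Pr(w^{\cl}>a_0).
\end{align}
The right-hand side does not depend on $a$. By Eqs.~\eqref{eq:cltail} and~\eqref{eq:qtail}, it is positive for all large $\tau$. Hence $h\ge0$ on $[a_0,\infty)$.

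Negative thresholds follow from the Crooks symmetry~\cite{Crooks}. By Eq.~\eqref{eq:DB}, for real $u$ the adjoint of $\lind_u$ is $\lind_{-\beta-u}$ with the sign of the commutator reversed. Complex conjugation in the energy basis restores that sign. Equation~\eqref{eq:M} then gives $M(u)=M^{\rm rev}(-\beta-u)$, where the reversed path has operators $E(1-s)$, $k(1-s)^*$ and $L_x(1-s)^*$. The same relation holds for the classical counterparts, so Eq.~\eqref{eq:laplace} implies
\begin{align}
h(a)=e^{\beta a}\,h^{\rm rev}(-a).
\end{align}
The reversed path also satisfies the assumptions of case (iii), and the tail estimates above are valid for any fixed $a_0>0$. Thus $h^{\rm rev}\ge0$ on $[a_0,\infty)$ for large $\tau$, which gives $h\ge0$ on $(-\infty,-a_0]$. Let $\tau_*$ be the largest of the durations required for the three ranges of $a$. Then $h\ge0$ everywhere for $\tau\ge\tau_*$, which proves Eq.~\eqref{eq:main} in case (iii).

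\end{document}
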